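\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\imath\partial\bar\partial}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\newtheorem{property}[theorem]{{\sc Property}}
\newtheorem*{stab}{{\sc Stability Theorem}}
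\newtheorem*{filling}{{\sc Filling Theorem}}
\newtheorem*{exist}{{\sc Existence Criterion}}
\newtheorem*{posit}{{\sc Positivity Theorem}}

\begin{document}
\title[Positivity and perturbation over concave manifolds]{Positivity outside a ball and projective stability of concave manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A compact complex manifold with a positive line bundle is projective. It is natural to ask how much of this survives on a compact manifold $\ol D$ with pseudoconcave boundary; see \cite{AT}, \cite{AS}. The interesting range is $n=\dim D\geqslant3$, where a strongly pseudoconcave manifold can always be compactified \cite{Ro}. Marinescu \cite{Ma} proved that for a positive line bundle $E$ the growth of $\dim H^0(D,E^k)$ is bounded from below by the volume of $D$ minus a boundary term. From this he deduced a stability theorem. Remove from a projective manifold a thin tube around a submanifold of codimension at least $3$. Then a small perturbation of what remains is Moishezon, provided that it preserves a smooth ample divisor or that the canonical bundle is positive.

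The boundary term has since been refined by Berman \cite{Be}, Liu--Marinescu--Wang \cite{LMW} and Hsiao--Marinescu--Zhu \cite{HMZ}. These papers show that $E$ is big under additional conditions on its curvature along $\pa D$. They leave open whether positivity alone makes $E$ big, or at least makes $D$ Moishezon. The Moishezon property is also known to be stable for complements of isolated singularities \cite[Theorem 1.11]{LMW}, and there are stability theorems for embedded pseudoconcave CR manifolds \cite{LT}, \cite{BHN}.

In this paper we show that positivity alone gives neither conclusion. A line bundle on a compact manifold is positive outside some embedded ball if and only if it admits a curvature form with $n-1$ positive eigenvalues everywhere. Hence in every dimension $n\geqslant2$ there are strongly pseudoconcave manifolds, bounded by the standard sphere, which carry a positive line bundle and no non-constant meromorphic function. The easy half of this characterization turns the existence criterion, in the strongly pseudoconcave case, into an asymptotic equality.

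The stability theorem, on the other hand, holds in a much stronger form. We prove that the perturbed manifold is not only Moishezon but an open subset of a projective manifold. The submanifold may be replaced by any analytic set of codimension at least $3$, the tube by any $(n-2)$--complete hole, and the condition on the divisor by a condition on its Chern class. Without any such condition we determine exactly when the perturbation is Moishezon. We also show that the theorem fails in codimension $2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Description of the results}

Throughout, $(M,J)$ is a connected compact complex manifold of dimension $n$. We consider open sets $\Om=\{\rho<0\}$, where $\rho\in\cC^\infty(M,\R)$ has $0$ as a regular value, and their exteriors $D=M\sm\ol\Om$. Both are assumed to be non-empty. Real $(1,1)$--forms are identified with hermitian forms. We write $\cK(X)$ for the field of meromorphic functions on $X$, and call $X$ \emph{Moishezon} if $\cK(X)$ has transcendence degree $\dim X$.

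A \emph{perturbation} of $\ol D$ is an integrable almost complex structure $J'$ which is smooth on $\ol D$. It is \emph{small} if it is close to $J$ in the $\cC^\infty$ topology. We put $D'=(D,J')$. The holes we allow are those with the following property.

\begin{property}\label{hole}
The form $\ddb\rho$ has at least $3$ positive eigenvalues at every point of $\ol\Om$.
\end{property}

The tubes around a submanifold of codimension $\geqslant3$ used in \cite[\S4]{Ma} have this property. So does every smooth strongly pseudoconvex domain with a Stein neighbourhood of its closure, if $n\geqslant3$.

\begin{stab}
Let $M$ be projective, let $L$ be an ample line bundle on $M$, and let $\Om$ have Property \ref{hole}. For every sufficiently small perturbation of $\ol D$, the manifold $D'$ is an open subset of a compact K\"ahler manifold $M'$ which is a small deformation of $M$. Moreover:
\begin{enumerate}
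\item[(i)] $\cK(D')=\cK(M')$, and $D'$ is Moishezon if and only if $M'$ is projective;
\item[(ii)] $M'$ is projective if $c_1(L)|_D$ is the Chern class of a holomorphic line bundle on $D'$.
\end{enumerate}
\end{stab}

\begin{cor}\label{cor:stab}
Let $M$ be projective and let $A\subset M$ be an analytic set of codimension at least $3$. Then $A$ has a basis of neighbourhoods $\Om$ with Property \ref{hole}. For any $\Om$ with this property and any sufficiently small perturbation of $\ol D$, the manifold $D'$ is an open subset of a projective manifold in each of the following cases:
\begin{enumerate}
\item[(a)] the perturbation leaves $T(Z)$ invariant, where $Z$ is a fixed smooth ample divisor;
\item[(b)] $K_M$ or $K_M^{-1}$ is ample;
\item[(c)] $H^2(M,\co)=0$.
\end{enumerate}
\end{cor}

Some hypothesis of this kind is needed, as non-algebraic deformations of abelian varieties show. The bound on the codimension is optimal.

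\begin{prop}\label{codim2}
Let $n\geqslant3$ and let $A\subset\PP^n$ be a linear subspace of codimension $2$. There are a hyperplane $Z$ and a smooth family $J_t$ of complex structures on $\PP^n\sm A$, standard for $t=0$ and leaving $T(Z)$ invariant, with the following property. For $t\neq0$ and every sufficiently small tube $V$ around $A$, the manifold $(\PP^n\sm\ol V,J_t)$ is not Moishezon.
\end{prop}

The Stability Theorem rests on an extension theorem in which $M$ need not be algebraic.

\begin{filling}
Let $\Om\subset M$ have Property \ref{hole}, and let $m\geqslant2$ and $\ve>0$. Every sufficiently small perturbation of $\ol D$ extends to an integrable almost complex structure $J''$ of class $\cC^m$ on $M$ with $\norm{J''-J}_{\cC^m}<\ve$.
\end{filling}

The principle behind this statement is not new. Kiremidjian \cite{Ki} extends perturbations of the CR structure of $\pa\Om$ to $\Om$ under the condition $H^2_c(\Om,T)=0$; compare also Hamilton \cite{Ha}. We need an extension which matches the given structure to high order, and we give a direct proof of this version.

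We turn to holomorphic sections. Call $\Om$ \emph{strongly pseudoconvex} if $\rho$ can be chosen strictly plurisubharmonic near $\pa\Om$. We write $h^j$ and $h^j_c$ for the dimensions of cohomology and of cohomology with compact supports.

\begin{exist}
Let $n\geqslant3$ and let $\Om$ be strongly pseudoconvex. Let $E$ be a holomorphic line bundle on $M$ which is semipositive on $D$ and, for a possibly different metric, semipositive near $\ol\Om$. Then, as $k\to\infty$,
\begin{align}
h^0(D,E^k)&\geqslant\tfrac{k^n}{n!}\,c_1(E)^n+o(k^n),\label{lower}\\
h^0(D,E^k)-h^1(D,E^k)&=\tfrac{k^n}{n!}\,c_1(E)^n+b_k+o(k^n),\label{exact}
\end{align}
where $b_k=h^1_c(\Om,E^k)-h^2_c(\Om,E^k)$. If $\ol\Om$ has a Stein neighbourhood, or if $E$ is trivial near $\ol\Om$, the second semipositivity hypothesis holds automatically and $b_k$ does not depend on $k$.
\end{exist}

For a metric $h$ on $E$ we have $c_1(E)^n=\int_Dc_1(E,h)^n+\int_\Om c_1(E,h)^n$. The last integral depends only on the restriction of $h$ to a neighbourhood of $\pa D$, and it is our boundary term. If $E$ has a frame near $\ol\Om$ with squared norm $e^{-\phi}$, this term equals $\int_{\pa D}c_1(E,h)^{n-1}\wedge\frac{\imath}{2\pi}\pa\phi$, and \eqref{lower} is then contained in \cite[Theorem 1.8]{LMW}. What we add is that no potential is needed, and that \eqref{exact} computes the quantity $h^0-h^1$ which the strong Morse inequalities only estimate. For a Stein hole and $E$ ample on $M$, equality holds in \eqref{lower}.

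The main question is whether the boundary term can be dropped. By a \emph{ball} in $M$ we mean the image of the unit ball $\BB\subset\C^n$ under a holomorphic embedding of a neighbourhood of $\ol\BB$.

\begin{posit}
Let $n\geqslant2$ and let $E$ be a holomorphic line bundle on $M$. The following are equivalent:
\begin{enumerate}
\item[(a)] $E$ has a metric whose curvature has at least $n-1$ positive eigenvalues at every point;
\item[(b)] $E$ is positive on a neighbourhood of $M\sm B$ for some ball $B$;
\item[(c)] for some strongly pseudoconvex $\Om$, the bundle $E$ is positive on $D$ and, for a possibly different metric, positive near $\ol\Om$.
\end{enumerate}
\end{posit}

\begin{cor}\label{counter}
For every $n\geqslant2$ there are an $n$--dimensional complex torus $M$, a ball $B\subset M$ and a line bundle $E$, positive on a neighbourhood of $M\sm B$, such that the strongly pseudoconcave manifold $D=M\sm\ol B$ satisfies
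$$\cK(D)=\C,\qquad H^0(D,E^k)=0\quad\text{for all }k\neq0 .$$
\end{cor}

Thus neither Kodaira's embedding theorem nor the Siu--Demailly criterion extends to strongly pseudoconcave manifolds without a further hypothesis.

Two points are not settled here. If the Levi form of $\pa D$ is only assumed to have two negative eigenvalues, as in \cite{Ma}, we have no analogue of \eqref{exact}. Also, Proposition \ref{codim2} gives no example with $K_M$ ample.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Existence Criterion}

Two positive metrics can be glued along a strongly pseudoconvex boundary at the cost of one eigenvalue.

\begin{lemma}\label{glue}
Let $\Om$ be strongly pseudoconvex. Suppose that $E$ has a positive (resp.\ semipositive) metric on $D$ and another one near $\ol\Om$. Then $E$ has a metric on $M$ whose curvature is positive (resp.\ semipositive) on a hyperplane of every tangent space.
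\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $\rho$ is strictly plurisubharmonic on $\{0\leqslant\rho\leqslant4\delta\}$ and the second metric is positive (resp.\ semipositive) on $\{\rho<3\delta\}$. Let $h$ be a smooth metric equal to the second one on $\{\rho\leqslant\delta\}$ and to the first one on $\{\rho\geqslant2\delta\}$. Take a smooth non-decreasing function $\chi$ which is constant on $(-\infty,0]$ and on $[4\delta,\infty)$, convex on $(-\infty,3\delta]$, and has $\chi'>0$ on $[\delta,2\delta]$. For large $C$, the curvature of $he^{-C\chi(\rho)}$ has the required sign on the whole tangent space where $\rho\leqslant3\delta$ or $\rho\geqslant4\delta$. At the remaining points it has this sign on $\ker\pa\rho$.
\end{proof}

Under the hypotheses of the Existence Criterion we obtain a metric whose curvature has at most one negative eigenvalue at each point. Demailly's Morse inequalities \cite{D1} bound $h^j(M,E^k)$, up to $o(k^n)$, by an integral over the set where the curvature has index $j$. Hence $h^j(M,E^k)=o(k^n)$ for $j\geqslant2$, and the Riemann--Roch theorem gives
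\begin{equation}\label{rr}
h^0(M,E^k)-h^1(M,E^k)=\tfrac{k^n}{n!}\,c_1(E)^n+o(k^n).
\end{equation}
Restriction of sections to $D$ is injective, so \eqref{lower} follows.

By Andreotti--Grauert \cite{AG}, restriction from $\{\rho>-\ve\}$ to $D$ is an isomorphism on cohomology in degrees $j\leqslant n-2$, for small $\ve>0$. Thus $H^j(\ol D,E^k)=H^j(D,E^k)$ for $j=0,1$. We get an exact sequence, with coefficients in $E^k$,
\begin{multline*}
0\to H^0(M)\to H^0(D)\to H^1_c(\Om)\to H^1(M)\\
\to H^1(D)\to H^2_c(\Om)\to H^2(M).
\end{multline*}
For $j=1,2$ the space $H^j_c(\Om,E^k)$ is dual to $H^{n-j}(\Om,K_M\otimes E^{-k})$, which is finite dimensional because $n-j\geqslant1$. The image of the last arrow has dimension $o(k^n)$. Taking the alternating sum of dimensions and using \eqref{rr}, we obtain \eqref{exact}.

If $\ol\Om$ has a Stein neighbourhood, every line bundle is positive near $\ol\Om$ and $b_k=0$. If $E$ is trivial near $\ol\Om$, it has a flat metric there and $b_k=b_0$. This proves the Existence Criterion.

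%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Positivity outside a ball}

In the Positivity Theorem, (b) implies (c) because a closed ball has a Stein neighbourhood, and (c) implies (a) by Lemma \ref{glue}. We prove that (a) implies (b) in two steps. First we concentrate the negative curvature in many small disjoint balls. Then we enclose the bad sets in a single ball.

\begin{lemma}\label{small}
Let $\alpha$ be a smooth real $(1,1)$--form on $M$ with at least $n-1$ positive eigenvalues at every point. There are finitely many balls $B_j$ with disjoint closures, compact sets $P_j\subset B_j$ and $u\in\cC^\infty(M,\R)$ such that $\alpha+\ddb u>0$ on $M\sm\bigcup P_j$.
\end{lemma}

\begin{proof}
\emph{The model function.} Put $\nu=50^{2n}$ and $\tau=1/(5\sqrt\nu)$. Choose a smooth radial function on $\C$ with support in $\{|w|<5\}$ and integral zero, which is non-negative for $|w|\geqslant\tau/2$ and at least $3$ for $\tau/2\leqslant|w|\leqslant4$. A suitable multiple $f$ of its logarithmic potential has this function as $f_{w\bar w}$. Since the function is radial with integral zero, $f$ is supported in $\{|w|<5\}$.

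Let $\chi\geqslant0$ be a smooth function on $\C^{n-1}$, equal to $1$ for $|z|\leqslant2$ and supported in $\{|z|\leqslant3\}$. Set
\begin{gather*}
v(z,w)=\chi(z)f(w),\qquad P=\{|z|\leqslant3,\ |w|\leqslant\tau/2\},\\
\mathcal E=\{|z|^2/16+|w|^2/\tau^2<1\}.
\end{gather*}
Then $P\subset\mathcal E$, and outside $P$ we have
\begin{equation}\label{model}
v_{w\bar w}\geqslant0,\qquad v_{w\bar w}\geqslant3\ \text{ if }|z|\leqslant2\text{ and }|w|\leqslant4 .
\end{equation}
Let $C_0$ be $2\nu$ times the supremum of the operator norm of the complex hessian of $v$. It depends only on $n$.

\emph{The metric.} Let $K$ be the compact set where $\alpha$ is not positive definite. We may assume $K\neq\varnothing$. Fix a hermitian metric $g_0$ with $\alpha\geqslant-g_0$. Near $K$ the lowest eigenvalue of $\alpha$ is simple and the others are positive. So, near the closure of some neighbourhood $U$ of $K$, the tangent bundle has a smooth $\alpha$--orthogonal splitting $H\oplus\ell$, where $\ell$ is a line bundle and $\alpha>0$ on $H$.

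Let $K'\subset U$ be a compact neighbourhood of $K$. There is $\delta\in(0,1)$ with $\alpha\geqslant\delta g_0$ on $\ell$ over $U\sm K'$. Fix
\begin{equation}\label{Lambda}
\Lambda>C_0+2C_0^2/\delta ,
\end{equation}
and a hermitian metric $g$ on $M$ equal to $\Lambda^{-1}\alpha|_H\oplus g_0|_\ell$ on $U$. From now on distances are measured with $g$, and only the scale $\ve$ varies.

For $p\in K'$, compose a chart from a fixed finite atlas with an affine map. We obtain holomorphic coordinates centred at $p$ which are $g$--orthonormal at $p$, and in which $H_p=\C^{n-1}\times0$ and $\ell_p=0\times\C$. Divide these coordinates by $\ve$ and call the result $\zeta_p=(z_p,w_p)$. As $\ve\to0$, the following statements hold uniformly in $p$ on $\{|\zeta_p|<100\}$. The metric $\ve^{-2}g$ tends to the euclidean metric, and $\ell$ tends to $\C\,\pa/\pa w_p$. If $d(p,q)\leqslant20\ve$, then on $\{|\zeta_q|\leqslant10\}$ we have
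\begin{equation}\label{trans}
w_p=e^{\imath\theta}w_q+b+o(1)
\end{equation}
for constants $\theta\in\R$ and $b\in\C$ depending on $p$, $q$, $\ve$.

\emph{The balls.} Let $p_1,p_2,\dots$ be a maximal $\ve$--separated subset of $K'$, and write $\zeta_j=(z_j,w_j)$ for $\zeta_{p_j}$. For small $\ve$, comparison of volumes shows that at most $\nu$ of the points $p_i$ lie within distance $20\ve$ of a given $p_j$. We choose successively $a_j\in\C$ with $|a_j|<1$ so that the balls
$$B_j=\{(z_j,w_j-a_j)\in\mathcal E\}$$
have disjoint closures.

Suppose that $a_i$ has been chosen for $i<j$. If $d(p_i,p_j)>20\ve$, then $\ol B_i\cap\ol B_j=\varnothing$ whatever $a_j$ is. Otherwise \eqref{trans} shows that $w_j(\ol B_i)$ lies in a disc of radius $2\tau$. The concentric discs of radius $4\tau$ have total area at most $16\nu\tau^2\pi<\pi$. We may therefore take $a_j$ in the unit disc outside all of them. Since $|w_j-a_j|\leqslant\tau$ on $\ol B_j$, this choice works.

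\emph{The correction.} Put
$$P_j=\{(z_j,w_j-a_j)\in P\},\qquad u=\ve^2\sum_jv(z_j,w_j-a_j).$$
The $j$--th term is supported in $\{|\zeta_j|<7\}$. Hence, for small $\ve$, the function $u$ is supported in $U$, each point lies in at most $\nu$ supports, and $\ddb u$ has $g$--norm at most $C_0$.

Let $x\in U\sm\bigcup P_j$. By \eqref{model}, each term of $\ddb u$ is at least $-o(1)\,g$ on $\ell_x$. If $x\in K'$, maximality gives a $j$ with $|\zeta_j(x)|\leqslant2$, and the $j$--th term is at least $(3-o(1))\,g$ on $\ell_x$. Recall that on $\ell$ we have $\alpha\geqslant-g$ over $K'$ and $\alpha\geqslant\delta g$ over $U\sm K'$. In both cases we get $\alpha+\ddb u\geqslant\frac\delta2g$ on $\ell_x$ for small $\ve$. For $X\in H_x$ and $Y\in\ell_x$, the value of $\alpha+\ddb u$ on $X+Y$ is therefore at least
$$(\Lambda-C_0)|X|^2-2C_0|X||Y|+\tfrac\delta2|Y|^2 .$$
This is positive definite by \eqref{Lambda}. Outside $U$ we have $u=0$ and $\alpha>0$.
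\end{proof}

The next lemma is of the kind proved for polydiscs by Forn{\ae}ss and Stout \cite{FS}. Our proof uses the extension operator of Roper and Suffridge \cite{RS}. It also uses the following result \cite[Lemma 3.3]{Fo}. Let $K_0\subset S$ be polynomially convex compact sets in $\C^n$, with $S\sm K_0$ a smooth totally real submanifold, and let $f$ be a smooth map from a neighbourhood of $S$ to a complex manifold which is holomorphic near $K_0$. Then the graph of $f|_S$ has a Stein neighbourhood.

\begin{lemma}\label{join}
Let $n\geqslant2$, let $B_1,\dots,B_m$ be balls in $M$ with disjoint closures, and let $P_j\subset B_j$ be compact. Then $\bigcup P_j$ is contained in a ball.
\end{lemma}

\begin{proof}
Write points of $\C^n$ as $(z_1,z')$. Let $K_0$ be the union of the closed unit balls with centres $(3j,0)$, $1\leqslant j\leqslant m$. Let $S=K_0\cup([3,3m]\times\{0\})$, and let $S_0$ be the projection of $S$ to the $z_1$--plane.

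\emph{Neighbourhoods of $S$.} For small $\delta$, the $\delta$--neighbourhood $G_\delta$ of $S_0$ is simply connected. If $h$ maps the unit disc conformally onto $G_\delta$, then $\Phi_\delta(z_1,z')=(h(z_1),\sqrt{h'(z_1)}\,z')$ maps $\BB$ biholomorphically onto
$$\{z_1\in G_\delta,\ |z'|^2<R_\delta(z_1)\},$$
where $R_\delta$ is the conformal radius of $G_\delta$. This domain contains $S$, by monotonicity of the conformal radius. As $\delta\to0$, Carath\'eodory's kernel theorem gives $R_\delta\to1-|z_1-3j|^2$ locally uniformly in the $j$--th open disc. Elsewhere we have Koebe's bound $R_\delta\leqslant4\operatorname{dist}(\cdot,\pa G_\delta)$. Hence the domains $\Phi_\delta(\BB)$ form a neighbourhood basis of $S$.

These domains are Stein, and they are Runge, as one sees by expanding in powers of $z'$. So $S$ is polynomially convex. The same holds for $K_0$ and for slightly larger concentric balls, since the balls lie over disjoint discs.

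\emph{An embedding of a neighbourhood of $S$.} Join consecutive balls $B_j$ by disjoint smooth arcs which prolong the images of the real $z_1$--axis and otherwise avoid $\bigcup\ol B_j$. Along each arc, complete the velocity vector to a complex frame which agrees with the coordinate frames near the ends. This is possible because $GL_{n-1}(\C)$ is connected. We obtain a smooth map $f$ from a neighbourhood of $S$ to $M$ which parametrizes $B_j$ holomorphically near the $j$--th ball of $K_0$, is injective on $S$, and has invertible $\C$--linear differential along $S$.

We claim that the $1$--jet of $f$ can be approximated uniformly on $S$ by $1$--jets of maps holomorphic near $S$. Embed a Stein neighbourhood of the graph of $f|_S$ in some $\C^N$, where it is a holomorphic retract of an open set. It then suffices to approximate the resulting map $g$ with values in $\C^N$.

Fix a small $\kappa>0$. By the Oka--Weil theorem there is a polynomial map $q$ such that $g-q$ is $\cC^1$--small on the balls of radius $1+2\kappa$ concentric with those of $K_0$. Let $\theta(z_1)$ be a fixed smooth function which vanishes near the closed discs of radius $1+\kappa$ about the points $3j$ and equals $1$ outside the discs of radius $1+2\kappa$. On $[3,3m]$ consider the maps
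$$\frac{d}{dx}\big[\theta(x)\,(g-q)(x,0)\big],\qquad\theta(x)\,\frac{\pa(g-q)}{\pa z_k}(x,0)\quad(2\leqslant k\leqslant n),$$
and extend them by zero to the closed discs of radius $1+\kappa$. By Mergelyan's theorem they are uniformly approximated there and on the segment by polynomial maps $q_1,\dots,q_n$ of $z_1$. Then
$$q(z)+\int_3^{z_1}q_1(t)\,dt+\sum_{k\geqslant2}z_kq_k(z_1)$$
approximates $g$ and its first derivatives on $S$. This proves the claim.

Any two points of $S$ are joined in $S$ by a path of length comparable to their distance. Hence a sufficiently good holomorphic approximation $F$ of $f$ is injective on $S$ and has invertible differential there. It therefore embeds a neighbourhood of $S$, and $F(K_0)\supset\bigcup P_j$. For small $\delta$ and for $t<1$ close to $1$, the set $F(\Phi_\delta(t\BB))$ is the required ball.
\end{proof}

If $h$ is a metric as in (a), apply Lemma \ref{small} to its curvature and then apply Lemma \ref{join}. The metric $he^{-u}$ is positive outside a compact subset of the resulting ball. This proves the Positivity Theorem.

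\begin{proof}[Proof of Corollary \ref{counter}]
Let $T$ be a complex symmetric $n\times n$ matrix such that $\operatorname{Im}T$ has signature $(n-1,1)$ and the entries $T_{jk}$, $j\leqslant k$, are algebraically independent over $\mathbb Q$. Put $M=\C^n/(\Z^n+T\Z^n)$. The hermitian form with matrix $(\operatorname{Im}T)^{-1}$ has integral imaginary part on the lattice. By the Appell--Humbert theorem it defines a line bundle $E$ with constant curvature of signature $(n-1,1)$.

An integral alternating form $\left(\begin{smallmatrix}a&b\\-b^t&c\end{smallmatrix}\right)$ on the lattice is of type $(1,1)$ exactly when it vanishes on the subspace $\{(-Ty,y):y\in\C^n\}$, that is, when
$$TaT-Tb+b^tT+c=0 .$$
By algebraic independence this identity then holds for every symmetric matrix $T$. It follows that $a=c=0$ and that $b$ is scalar. So every integral $(1,1)$--class is proportional to $c_1(E)$.

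The class of a non-zero effective divisor on a torus is represented by a non-zero semipositive constant form. Hence $M$ has no such divisor. Consequently $\cK(M)=\C$, and $H^0(M,E^k)=0$ for $k\neq0$.

By the Positivity Theorem, $E$ is positive near $M\sm B$ for some ball $B$. The bundle $E$ is trivial on a slightly larger ball. By the theorems of Hartogs and Levi, sections of $E^k$ and meromorphic functions extend from $D$ to $M$.
\end{proof}

Another example is the Hopf manifold $(\C^n\sm\{0\})/\langle z\mapsto2z\rangle$, with $E$ the pull-back of $\co_{\PP^{n-1}}(1)$. The complement of a suitable ball in this non-K\"ahler manifold carries a positive line bundle. Here $c_1(E)^n=0$ and $E$ is not big, so the condition $c_1(E)^n>0$ for bigness furnished by \eqref{lower} cannot be relaxed to $c_1(E)^n\geqslant0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perturbation of complex structures}

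In this section we prove the Filling Theorem. We extend the perturbation arbitrarily and then correct it inside $\Om$. The correction uses weighted estimates for a complete metric, in the manner of Andreotti--Vesentini \cite{AV}. The weight makes it vanish to high order at $\pa\Om$.

Describe $J'$ by its Beltrami form and apply a continuous linear extension operator from $\ol D$ to $M$. This gives a smooth almost complex structure $J_0$ on $M$ which extends $J'$ and tends to $J$ as $J'\to J$. In this section types of forms and vectors refer to $J_0$. All constants are uniform for $J_0$ in a sufficiently small $\cC^\infty$ neighbourhood of $J$.

We begin with the equation. Let $p$ be the projection onto $T^{0,1}$. For a $(0,1)$--form $\xi$ with values in $T^{1,0}$, put $\iota=1+\xi$ on $T^{0,1}$ and $\pi=1-\iota p$. Thus $\pi$ is the projection onto $T^{1,0}$ along $\iota T^{0,1}$. The distribution $\iota T^{0,1}$ is involutive exactly when the $T^{1,0}$--valued $(0,2)$--form
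$$F(\xi)(X,Y)=\pi[\iota X,\iota Y]$$
vanishes. The tensor $N=F(0)$ is zero on $\ol D$, so it vanishes to infinite order on $\pa\Om$. It tends to $0$ in $\cC^\infty$ as $J'\to J$.

On $T^{1,0}$--valued $(0,q)$--forms define
\begin{align*}
(\cD_\xi u)(X_0,\dots,X_q)={}&\sum_i(-1)^i\,\pi[\iota X_i,u(\dots,\widehat X_i,\dots)]\\
&+\sum_{i<j}(-1)^{i+j}u(p[\iota X_i,\iota X_j],\dots,\widehat X_i,\dots,\widehat X_j,\dots),
\end{align*}
and put $\cD=\cD_0$. The expression is tensorial in the $X_i$, because $\pi\iota=0$ and $p\iota=1$. Expanding in $\xi$ gives
\begin{equation}\label{expand}
F(\xi)=N+\cD\xi+Q(\xi),
\end{equation}
where $Q$ consists of quadratic and cubic terms in $\xi$ and its first derivatives. We have $[\iota X,\iota Y]=\iota p[\iota X,\iota Y]+F(\xi)(X,Y)$. Applying $\pi$ to the Jacobi identity for $\iota X,\iota Y,\iota Z$ therefore gives the Bianchi identity
\begin{equation}\label{bianchi}
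\cD_\xi F(\xi)=0 .
\end{equation}
Differentiating it at $\xi=0$, we find
\begin{equation}\label{square}
\cD^2\xi=-\tfrac{d}{dt}\big|_{t=0}\,\cD_{t\xi}N .
\end{equation}
So $\cD^2$, acting on $(0,1)$--forms, has order one, and its coefficients are linear in $N$ and the first derivatives of $N$.

Next we choose the metric. There is a hermitian metric $\om$ such that, at each point of $\ol\Om$,
\begin{equation}\label{adapted}
\ddb\rho\geqslant-\tfrac1{2n}\om,\qquad\ddb\rho\geqslant\om\ \text{ on a $3$--dimensional subspace}.
\end{equation}
We recall the standard construction, first for $J$. Let $S$ be the endomorphism representing $\ddb\rho$ in some metric. Its three largest eigenvalues are at least some $c>0$ on $\ol\Om$. Twist the metric by $f(S)$, where $f$ is smooth and positive, $f(t)=t/2$ for $t\geqslant c$, and $f(t)\geqslant4n|t|$ for $t\leqslant0$. Then \eqref{adapted} holds with room to spare. It persists when we take the $(1,1)$--part with respect to $J_0$.

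On $\Om$ put $r=-\rho$, $\psi=-\log r$ and
$$\hat\om=r^{-1}\om+r^{-2}\,\imath\pa\rho\wedge\db\rho .$$
Since $\ddb\psi=r^{-1}\ddb\rho+r^{-2}\imath\pa\rho\wedge\db\rho$, the inequalities \eqref{adapted} hold with $(\psi,\hat\om)$ in place of $(\rho,\om)$. Any $n-2$ eigenvalues include one of the three largest. Hence
\begin{equation}\label{sum}
\text{the sum of any $n-2$ eigenvalues of $\ddb\psi$ relative to $\hat\om$ is $\geqslant\tfrac12$.}
\end{equation}

Near a point of $\pa\Om$ take a smooth $\om$--orthonormal frame $L_1,\dots,L_n$ of $T^{1,0}$ with $L_j\rho=0$ for $j<n$. Then
$$Z_j=\sqrt r\,L_j\quad(j<n),\qquad Z_n=r\,(r+|L_n\rho|^2)^{-1/2}L_n$$
is an $\hat\om$--orthonormal frame. The coefficients of the brackets of the $Z_j,\ol Z_j$ in this frame are smooth functions of $(x,\sqrt r)$ up to $r=0$. So are the functions $Z_j\psi$ and the transition matrices between two such frames. This class of functions is preserved by the $Z_j$ and $\ol Z_j$. Cover $\Om$ by finitely many of these frames and finitely many interior ones, and fix a subordinate partition of unity $\sum\chi_a^2=1$ which is smooth on $\ol\Om$.

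Call a differential operator \emph{admissible} if, in these frames, it is a polynomial in the $Z_j,\ol Z_j$ whose coefficients are bounded together with all their frame derivatives. For $\lambda>0$, let $W^j$ be the space of $T^{1,0}$--valued forms whose components and their frame derivatives of order $\leqslant j$ lie in $L^2(r^{-2\lambda}dV_{\hat\om})$. We write $\norm{\cdot}_j$ for its norm. The operator $\cD$ and its formal adjoint $\cD^*$ for this measure are admissible. The cut-off functions $\chi(\psi/k)$, where $\chi\in\cC_c^\infty(\R)$ equals $1$ near $0$, have uniformly bounded frame derivatives. In particular compactly supported forms are dense in $W^j$.

\begin{lemma}\label{basic}
If $\lambda$ is sufficiently large, every smooth compactly supported $T^{1,0}$--valued $(0,2)$--form $u$ on $\Om$ satisfies
$$\norm{u}_0^2\leqslant\norm{\cD u}_0^2+\norm{\cD^*u}_0^2 .$$
\end{lemma}

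\begin{proof}
In this proof the constants are independent of $\lambda$. It suffices to bound the right-hand side from below by $(\lambda/2-C)\norm u_0^2$. Localizing with the $\chi_a$ costs $C\norm u_0^2$, so we may work in one frame.

Let $e_j$ be exterior multiplication by the $(0,1)$--form dual to $\ol Z_j$, and put $\delta_j=Z_j+2\lambda Z_j\psi$. Up to operators of order zero bounded independently of $\lambda$, the adjoint of $\ol Z_j$ is $-\delta_j$, and
$$\cD=\sum e_j\ol Z_j,\qquad\cD^*=-\sum e_j^*\delta_j .$$
Write $[Z_k,\ol Z_j]=\sum(a_lZ_l+b_l\ol Z_l)$ and $\psi_{k\bar j}=\pa\db\psi(Z_k,\ol Z_j)$. Then $\psi_{k\bar j}=\ol Z_jZ_k\psi+\sum a_lZ_l\psi$, so that
$$[\delta_k,\ol Z_j]=-2\lambda\psi_{k\bar j}+\sum(a_l\delta_l+b_l\ol Z_l).$$
We integrate by parts twice and use the anticommutation relations of the $e_j,e_k^*$. Error terms containing $\ol Z_lu$ are integrated by parts once more. This gives
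\begin{multline*}
\Big\|\sum e_j\ol Z_ju\Big\|_0^2+\Big\|\sum e_j^*\delta_ju\Big\|_0^2\geqslant\sum\norm{\delta_ju}_0^2+2\lambda\sum_{j,k}(\psi_{k\bar j}e_ju,e_ku)\\
-C\norm u_0\Big(\norm u_0+\sum\norm{\delta_ju}_0\Big).
\end{multline*}
At a point where $(\psi_{k\bar j})$ is diagonal with entries $\gamma_j$, the integrand of the middle sum is $\sum_{|I|=2}\big(\sum_{j\notin I}\gamma_j\big)|u_I|^2$. By \eqref{sum} this is at least $\frac12|u|^2$. The right-hand side is therefore at least $(\lambda-C)\norm u_0^2$, and the lemma follows.
\end{proof}

Fix $s=m+2n+4$, and then fix $\lambda\geqslant s+4$ so large that Lemma \ref{basic} holds. An ordinary derivative costs at most a factor $r^{-1}$ compared with a frame derivative. Passing between the frames $Z_j$ and smooth frames costs at most $r^{-3}$. Hence, for $j\leqslant s+1$, extension by zero maps elements of $W^j$, and also their components, continuously into the ordinary Sobolev space $H^j(M)\subset\cC^{j-n-1}(M)$. In particular products of components are continuous in $W^j$ for $j=s-1,s$, since in the Leibniz formula one factor can be estimated uniformly.

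It follows from \eqref{expand} and \eqref{bianchi} that, for $\xi,\xi'$ in the unit ball of $W^{s+1}$,
\begin{align}
\norm{Q(\xi)-Q(\xi')}_s&\leqslant C\big(\norm\xi_{s+1}+\norm{\xi'}_{s+1}\big)\norm{\xi-\xi'}_{s+1},\label{Q}\\
\norm{\cD F(\xi)}_{s-1}&=\norm{(\cD-\cD_\xi)F(\xi)}_{s-1}\leqslant C\norm\xi_{s+1}\norm{F(\xi)}_s .\label{DF}
\end{align}
Since $N$ vanishes to infinite order on $\pa\Om$, Taylor's formula shows that $\norm N_s\to0$ as $J'\to J$. For the same reason the components of $N$ and their frame derivatives, up to any fixed order, tend uniformly to $0$.

\begin{lemma}\label{homotopy}
For $0\leqslant j\leqslant s$, the operator $\square=\cD\cD^*+\cD^*\cD$ on $(0,2)$--forms is an isomorphism $W^{j+2}\to W^j$ with uniformly bounded inverse $G$. If $J'$ is sufficiently close to $J$, then for all $(0,2)$--forms $y\in W^s$,
\begin{equation}\label{hom}
\norm{y-\cD\cD^*Gy}_s\leqslant C\norm{\cD y}_{s-1}+\tfrac14\norm y_s .
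\end{equation}
\end{lemma}

\begin{proof}
Modulo admissible operators of order one, $\square$ equals $-\frac12\sum(Z_j\ol Z_j+\ol Z_jZ_j)$. Integration by parts and Lemma \ref{basic} therefore give $\norm u_1^2\leqslant C(\square u,u)$ for compactly supported $u$. So $\square u=y$ has a unique weak solution $u\in W^1$ for each $y\in W^0$.

Applying the same inequality to frame derivatives of $u$ and commuting, we get $\norm u_{j+2}\leqslant C(\norm{\square u}_j+\norm u_{j+1})$ for compactly supported $u$. Interior regularity and the cut-off functions $\chi(\psi/k)$ extend this estimate to every $u\in W^{j+1}$ with $\square u\in W^j$. The first assertion follows by induction on $j$.

Now consider
$$R=\square\,\cD^*\cD-\cD^*\cD\,\square=\cD(\cD^2)^*\cD-\cD^*\cD^2\cD^* .$$
By \eqref{square}, this is an admissible operator of order three, whose norm from $W^{s+1}$ to $W^{s-2}$ tends to $0$ as $J'\to J$. We have
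$$y-\cD\cD^*Gy=\cD^*\cD Gy=G\cD^*\cD y+GRGy,$$
which gives \eqref{hom}.
\end{proof}

We can now solve $F(\xi)=0$. Put $\xi_0=0$, $F_k=F(\xi_k)$ and $\xi_{k+1}=\xi_k-\cD^*GF_k$. Then $\norm{\xi_{k+1}-\xi_k}_{s+1}\leqslant C\norm{F_k}_s$, and
$$F_{k+1}=F_k-\cD\cD^*GF_k+Q(\xi_{k+1})-Q(\xi_k).$$
As long as the $\xi_k$ stay in the unit ball, \eqref{Q}, \eqref{DF} and \eqref{hom} yield
$$\norm{F_{k+1}}_s\leqslant\big(\tfrac14+C\norm{\xi_k}_{s+1}+C\norm{\xi_{k+1}}_{s+1}\big)\norm{F_k}_s .$$
If $\norm N_s$ is small enough, induction gives $\norm{F_k}_s\leqslant2^{-k}\norm N_s$ and $\norm{\xi_k}_{s+1}\leqslant2C\norm N_s$. So $\xi_k$ converges in $W^{s+1}$ to a solution of $F(\xi)=0$.

Extended by zero, $\xi$ is of class $\cC^m$ on $M$, and its $\cC^m$ norm tends to $0$ as $J'\to J$. The distribution $(1+\xi)T^{0,1}$ defines the required structure $J''$. This proves the Filling Theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
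\section{The Stability Theorem}

Apply the Filling Theorem with $m$ large. By the Newlander--Nirenberg theorem in finite regularity \cite{NW}, $M'=(M,J'')$ is a complex manifold whose charts are of class $\cC^m$. It contains $D'$ as an open subset. Approximating the identity map $M\to M'$ by a smooth diffeomorphism, we see that $M'$ is isomorphic to $M$ with a smooth complex structure $\cC^{m-1}$--close to $J$. It is thus a small deformation of $M$ \cite{Ku}.

Let $\om_L$ be a K\"ahler form on $M$ in the class $c_1(L)$. By the stability theorem of Kodaira and Spencer \cite{KS}, $M'$ carries a K\"ahler form $\om'$ close to $\om_L$.

Fix a small $\eta>0$ such that $\rho$ has no critical value in $[0,\eta]$ and $\ddb\rho$ has three positive eigenvalues on $\{\rho\leqslant\eta\}$. This persists for $J''$. So $\Om_1=\{\rho<\eta\}$ is an $(n-2)$--complete open subset of $M'$. By \cite{AG} we have $H^j(\Om_1,K_{M'})=0$ for $j\geqslant n-2$, and Serre duality gives
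\begin{equation}\label{vanish}
H^1_c(\Om_1,\co_{M'})=H^2_c(\Om_1,\co_{M'})=0 .
\end{equation}

We prove (i). By the first vanishing in \eqref{vanish}, locally constant functions on the collar $\Om_1\sm\ol\Om$ extend holomorphically to $\Om_1$. Hence each component of $\Om_1$ meets the collar in a connected set. On a connected $(n-1)$--complete manifold, meromorphic functions extend across every compact set with connected complement \cite{MP}. Therefore $\cK(D')=\cK(M')$. By Moishezon's theorem, the compact K\"ahler manifold $M'$ is Moishezon if and only if it is projective.

We prove (ii). By the second vanishing in \eqref{vanish}, the restriction map
$$H^2(M',\co_{M'})\longrightarrow H^2(M'\sm\Om_1,\co_{M'})$$
is injective. It factors through $H^2(D',\co_{M'})$. By hypothesis the image of $c_1(L)$ in $H^2(D',\co_{M'})$ is zero, so its image in $H^2(M',\co_{M'})$ is zero as well. Thus $c_1(L)$ is of type $(1,1)$ on $M'$. Its $\om'$--harmonic representative is a $(1,1)$--form close to $\om'$, hence positive. Kodaira's theorem shows that $M'$ is projective. This proves the Stability Theorem.

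\begin{proof}[Proof of Corollary \ref{cor:stab}]
An analytic set of dimension at most $n-3$ is $(n-2)$--complete, and it has a basis of $(n-2)$--complete neighbourhoods \cite[Theorems 1 and 2]{D2}. Regular sublevel sets of their exhaustion functions have Property \ref{hole}.

In case (a), $Z\cap D$ is a complex hypersurface of $D'$ with unchanged orientation. The associated line bundle has Chern class $c_1([Z])|_D$, so (ii) applies with $L=[Z]$. In case (b) we use $c_1(K_{D'})=c_1(K_M)|_D$. In case (c), semicontinuity gives $H^2(M',\co)=0$, so the K\"ahler manifold $M'$ is projective.
\end{proof}

It remains to construct the example in codimension $2$.

\begin{proof}[Proof of Proposition \ref{codim2}]
Use coordinates $[x_0:x_1:x_2:y]$ with $y\in\C^{n-2}$. Let $A=\{x_0=x_1=0\}$ and $Z=\{x_2=0\}$. Then $\PP^n\sm A$ is the total space of $\co(1)^{\oplus(n-2)}$ over $S=\PP^2\sm\{[0:0:1]\}$.

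Cover $S$ by $U_i=\{x_i\neq0\}$, $i=0,1$, and put $f=x_2^2/(x_0x_1)$. Let $\cN_t$ be the line bundle on $S$ with transition function $e^{tf}$. A partition of unity splits the cocycle $f$ smoothly, and so trivializes $\cN_t$ smoothly, with smooth dependence on $t$. The total spaces of $(\co(1)\otimes\cN_t)^{\oplus(n-2)}$ therefore define a smooth family $J_t$ on $\PP^n\sm A$. The set $Z\sm A$ is the preimage of a line in $S$, so it is complex for every $t$.

If $V$ is small, $\PP^n\sm\ol V$ contains a piece
$$S_R=\{|x_2|^2<R^2(|x_0|^2+|x_1|^2)\}$$
of the zero section, for some $R>0$. This piece is the complement of a closed ball in $\PP^2$.

We claim that $\cN_t$ has no non-zero meromorphic section on $S_R$ if $t\neq0$. Such a section is a pair of meromorphic functions $s_i$ on $U_i\cap S_R$ with $s_0=e^{tf}s_1$. The forms $ds_0/s_0$ and $ds_1/s_1+t\,df$ glue to a closed meromorphic form $\beta$ on $S_R$. By Levi's theorem $\beta$ extends to $\PP^2$, so it is rational. After removing its residues we can write
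$$\beta=dg+\sum c_j\,dg_j/g_j$$
with rational functions $g,g_j$ and constants $c_j$. The form $\beta$ has at most simple poles on $U_0\cap S_R$, and every curve in $\PP^2$ meets $S_R$. Hence $g$ has poles only on $\{x_0=0\}$. In the same way $g-tf$ has poles only on $\{x_1=0\}$. This is impossible, since the Laurent monomial $x_2^2x_0^{-1}x_1^{-1}$ then occurs neither in $g$ nor in $g-tf$. The claim follows.

Now let $t\neq0$ and blow up the zero section (nothing changes if $n=3$). Over $S_R$ the exceptional divisor is $S_R\times\PP^{n-3}$. Its normal bundle restricts to $\co(1)\otimes\cN_t$ on each slice $S_R\times\{\mathrm{pt}\}$. Suppose that a non-zero meromorphic function on $(\PP^n\sm\ol V,J_t)$ has order $d$ along this divisor. Its leading coefficient, restricted to a general slice, is a non-zero meromorphic section of $\co(-d)\otimes\cN_{-dt}$ on $S_R$. Since $\co(-d)$ has rational sections, the claim forces $d=0$.

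Restriction to the divisor is therefore an injective homomorphism from the field of meromorphic functions into $\cK(S_R\times\PP^{n-3})$. The manifold $S_R\times\PP^{n-3}$ is pseudoconcave, so this field has transcendence degree at most $n-1$ by \cite{An}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
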